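\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Hc}{\mathcal H}
\newcommand{\lam}{\lambda}
\newcommand{\ddc}{dd^c}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[A short proof of the monotonicity of dynamical degrees]{A short proof of the monotonicity of dynamical degrees for H\'enon-like and polynomial-like maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bianchi, Dinh, and Rakhimov showed that the dynamical degrees of a H\'enon-like map increase up to the main one and then decrease, and that those of a polynomial-like map increase up to the topological degree. We give a short, self-contained proof. An explicit convolution associates to each horizontal positive closed current a potential which is bounded by a closed current, up to an exponentially small error. One integration by parts then gives the result. We need no deformation or slicing of currents, no solution of the $\bar\partial$ equation, and no exponential integrability theorem.
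\end{abstract}

\maketitle

\noindent
{\bf Notation.} Fix integers $1\le p\le k$. The letters $M$ and $N$, with or without a superscript, stand for bounded convex domains in $\C^p$ and $\C^{k-p}$. We put $D=M\times N$, $D'=M'\times N'$, and $D^\star=M^\star\times N^\star$. If $p=k$, each second factor is a point. Points of $\C^k$ are written $x=(z,w)$, and $v$ is the Euclidean volume form in the variable $w$. A form or current on $D$ is \emph{horizontal} (resp.\ \emph{vertical}) if the projection of its support to $N$ (resp.\ $M$) is relatively compact there.

We use $\ddc=\frac i\pi\partial\bar\partial$ and $\omega=\ddc\|x\|^2$. A positive current $T$ of bi-dimension $(s,s)$ has mass $\|T\|=\int T\wedge\omega^s$. When this is finite, we extend $T$ by zero outside its domain. The horizontal positive closed currents on $D$ of bi-dimension $(s,s)$ and finite mass form the cone $\Hc_s(D)$. Positivity of currents may be taken in the weak or in the strong sense: the proofs work for both, since all inequalities between smooth forms below hold in the strong sense. Recall that $\omega^j$ is interior to the cone of strongly positive $(j,j)$-forms, so a real $(j,j)$-form with bounded coefficients lies between two constant multiples of $\omega^j$. The constants in $\lesssim$ and $\gtrsim$ may depend on the domains and on the map, but not on the currents or on the parameters $n$ and $t$.

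\section{Introduction}

The dynamical degrees of a dominant meromorphic self-map of a compact K\"ahler manifold measure how fast its iterates increase volumes in each dimension. By the Khovanskii--Teissier inequalities they form a log-concave sequence, see \cite{Gromov}, and so they first increase and then decrease. This argument depends on Hodge theory and is not available on a bounded domain of $\C^k$.

There are two basic classes of dynamical systems on such domains. A \emph{polynomial-like map} \cite{DS03,DS10} is a proper holomorphic map $f\colon U\to V$, where $U\Subset V\Subset\C^k$ are open and $V$ is convex. A \emph{H\'enon-like map} \cite{DNS,DS06,Dujardin} sends a vertical open subset of $M\times N$ biholomorphically onto a horizontal one, stretching it along $M$ and compressing it along $N$. For $0\le s\le p$, with $p=k$ in the first case, these maps have two dynamical degrees of order $s$. The degree $\lam_s^+$, of \emph{type I}, is the growth rate of the mass of $(f^n)_*(\omega^{k-s})$. The degree $d_s^+$, of \emph{type II}, is the growth rate of the largest mass of $(f^n)_*(S)$, over all horizontal positive closed currents $S$ of bi-dimension $(s,s)$ and mass $1$. For a H\'enon-like map, the degrees of $f^{-1}$ are denoted by $\lam_s^-$ and $d_s^-$, for $0\le s\le k-p$. Precise definitions are in Section~\ref{s:degrees}.

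The two theorems below are due to Bianchi, Dinh, and Rakhimov \cite[Theorems 1.1 and 1.3]{BDR}. The first one answered \cite[Question 6.3]{DNS}.

\begin{theorem}\label{t:henon}
Let $1\le p<k$. Every H\'enon-like map on $M\times N\subset\C^p\times\C^{k-p}$ satisfies
\[
\lam_0^+\le\lam_1^+\le\dots\le\lam_p^+=\lam^-_{k-p}\ge\dots\ge\lam_1^-\ge\lam_0^-
\]
and
\[
1=d_0^+\le d_1^+\le\dots\le d_p^+=d^-_{k-p}\ge\dots\ge d_1^-\ge d_0^-.
\]
The middle terms $\lam_p^+$ and $d_p^+$ are the same positive integer.
\end{theorem}

\begin{theorem}\label{t:PL}
Let $k\ge1$. Every polynomial-like map in $\C^k$, of topological degree $d_t$, satisfies
\[
\lam_0^+\le\lam_1^+\le\dots\le\lam_k^+=d_t
\qquad\text{and}\qquad
1=d_0^+\le d_1^+\le\dots\le d_k^+=d_t.
\]
\end{theorem}

The difficulty lies in the inequality $d_s^+\le d_{s+1}^+$. One has to control the iterates of a singular current $S$ by those of a \emph{closed} current of one more dimension. The proof in \cite{BDR}, the only one we know of, runs as follows. The current $S$ is placed in a family parametrized by a disc, whose members are the slices of a current in dimension $k+1$. The support of this current is corrected by solving a $\ddc$ equation with $\mathcal C^2$ estimates. The masses of the iterated slices are shown to satisfy Lipschitz and DSH bounds as functions of the parameter. Skoda's exponential estimate then leads to a contradiction if $S$ grows too fast.

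\medskip

We replace all these steps with three explicit formulas. They define positive currents $W,R,E$ on a domain of $\C^k$, with $R$ closed, such that
\[
S\le-\ddc W\qquad\text{and}\qquad W\le tR+e^{-t}E\quad\text{for all }t\ge1.
\]
Up to smooth terms, $W,R,E$ are the convolutions of $S$ with one kernel $P$, multiplied by $-\log\|y\|$, by $1$, and by $1/\|y\|$ respectively. The second inequality is then just $\xi\le e^\xi$. By Stokes' formula, the iterates of $S$ grow no faster than those of $W$. The iterates of $R$ are controlled by $d_{s+1}^+$, and those of $E$ grow at most exponentially. The choice $t=n^2$ ends the proof.

Several ingredients come from earlier work. From \cite{BDR} we keep the idea of sweeping $S$ along small discs, the use of a smooth horizontal form to restore positivity, the balance between an exponential bound and a logarithmic loss, and the integration by parts for the degrees of type I. Potentials of currents defined by a kernel go back to Lelong and Skoda \cite{Lelong,Skoda}; see \cite{Vigny} for the related transforms which raise the dimension of a positive closed current. The logarithmic kernel is applied to horizontal currents in \cite[Section 2]{DNS}, and the two truncated kernels $P$ and $\log\|y\|\,P$ appear in \cite[Section 2.3]{DS09}. What we add is that $P$ differs by a smooth form from a closed kernel with compact support, so that no equation has to be solved, and that the comparison of $W$ with $R$ can be made on the kernels, before any iteration.

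\subsection*{Organization of the paper}
Section~\ref{s:potential} constructs $W$, $R$, and $E$ and involves no dynamics. Section~\ref{s:degrees} contains the definitions and known elementary properties of the degrees, with proofs. Sections~\ref{s:I} and~\ref{s:II} treat the degrees of type I and of type II. We rely only on textbook facts about currents \cite[Chapters I and III]{Demailly}, de Rham cohomology, and proper holomorphic maps.

\section{Potentials of horizontal positive closed currents}\label{s:potential}

Throughout this section, $0\le s<p$, and the domains $D'$ and $D^\star$ satisfy $M^\star\Subset M'$ and $N'\Subset N^\star$.

\begin{theorem}\label{t:potential}
For every $S\in\Hc_s(D')$ of mass $1$, there are horizontal positive currents $W,R,E$ of bi-dimension $(s+1,s+1)$ on $D^\star$ such that
\begin{enumerate}
\item[\rm(i)] $S\le-\ddc W$ on $D^\star$;
\item[\rm(ii)] $W\le tR+e^{-t}E$ for every $t\ge1$;
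\item[\rm(iii)] $R$ is closed, and $\|R\|$ and $\|E\|$ are bounded independently of $S$.
\end{enumerate}
\end{theorem}

Smooth errors will be absorbed by the following form, compare \cite[Lemma 2.3]{BDR}. In this lemma, either factor of $D$ may be a point.

\begin{lemma}\label{l:Omega}
For every compact set $F\subset N$, there is a smooth, closed, strongly positive, horizontal form $\Omega$ on $D$, with bounded coefficients, such that $\Omega\ge\omega^{k-p}$ on $M\times F$.
\end{lemma}

\begin{proof}
For a linear map $\ell\colon\C^p\to\C^{k-p}$, put $\pi_\ell(z,w)=w+\ell(z)$. The constant forms $\pi_\ell^*v$ with $\ell$ in any neighbourhood of $0$ span all constant $(k-p,k-p)$-forms. Indeed, a linear functional vanishing on them vanishes for all $\ell$ by analyticity. By density it vanishes on $\pi^*v$ for every linear map $\pi\colon\C^k\to\C^{k-p}$, and these forms span.

Take a smooth function $\eta\ge0$ with compact support in $N$ and equal to $1$ near $F$. Choose a basis $(\pi_{\ell_j}^*v)_j$ with the $\ell_j$ so small that each $\eta\circ\pi_{\ell_j}$ is horizontal in $D$ and equals $1$ on $M\times F$. The sum of this basis is interior to the strongly positive cone. Hence a large multiple of $\sum_j\pi_{\ell_j}^*(\eta v)$ has the required properties.
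\end{proof}

Given such a form on $D^\star$, we write $\Omega_j:=\Omega\wedge\omega^{p-j}$ for $0\le j\le p$. It has bi-dimension $(j,j)$ and is at least $\omega^{k-j}$ on $M^\star\times F$. With $a:=\sup_{D^\star}\|x\|^2$, the horizontal form $W_0:=(a-\|x\|^2)\,\Omega_{s+1}$ satisfies
\begin{equation}\label{e:W0}
-\ddc W_0=\Omega_s\qquad\text{and}\qquad 0\le W_0\le a\,\Omega_{s+1}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:potential}]
Fix $0<r<1$ such that the closed $r$-neighbourhood of $M^\star$ lies in $M'$ and the closed $r$-neighbourhood $F$ of $N'$ lies in $N^\star$. Let $\mathbb B_r\subset\C^k$ be the ball of centre $0$ and radius $r$.

\smallskip\noindent
\emph{The kernels.} Let $u(y):=\log\|y\|$ on $\C^k$. Recall that $(\ddc u)^{k-1}$ is a positive closed current, given by a form which is smooth off $0$ with coefficients $O(\|y\|^{2-2k})$, and that $\ddc\big(u(\ddc u)^{k-1}\big)=\delta_0$. Take a smooth function $\rho\ge0$ with compact support in $\mathbb B_r$ and equal to $1$ near $0$, and set
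\[
P:=\rho\,(\ddc u)^{k-1},\qquad K:=\big(\ddc(\rho u)\big)^{k-1}\quad(K:=0\text{ if }k=1).
\]
Both have bi-dimension $(1,1)$ and compact support in $\mathbb B_r$. The currents $P$, $-uP$, and $e^{-u}P$ are positive with integrable coefficients, and $K$ is closed. The real currents
\[
\beta_0:=\ddc(uP)-\delta_0\qquad\text{and}\qquad\beta_1:=K-P
\]
are smooth, because they are smooth off $0$ and constant near $0$.

\smallskip\noindent
\emph{Convolution.} Extended by zero, $S$ has compact support in $\C^k$. It is closed on $M'\times\C^{k-p}$, since it is horizontal in $D'$. For a current $Q$ with compact support in $\mathbb B_r$, let
\[
S*Q:=\sigma_*(S\otimes Q),\qquad\text{where }\sigma(x,y):=x+y.
\]
Its coefficients are fixed linear combinations of the ordinary convolutions of the coefficients of $S$ with those of $Q$. We have $S*\delta_0=S$, and:
\begin{enumerate}
\item[(a)] if $Q$ is positive of bi-dimension $(1,1)$, then $S*Q$ is positive of bi-dimension $(s+1,s+1)$ and $\|S*Q\|\lesssim\|Q\|$;
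\item[(b)] if $Q$ is smooth, then $S*Q$ is smooth, with coefficients bounded independently of $S$;
\item[(c)] on $D^\star$, the current $S*Q$ is supported in $M^\star\times F$, and $d(S*Q)=S*dQ$, $\ddc(S*Q)=S*\ddc Q$.
\end{enumerate}
For (a), note that in bi-dimension $(1,1)$ positive means strongly positive, so $S\otimes Q$ is positive. The bounds in (a) and (b) hold because $\|S\|=1$. For (c), note that if $x+y\in D^\star$ and $y\in\mathbb B_r$, then $x$ belongs to $M'\times\C^{k-p}$, where $S$ is closed.

\smallskip\noindent
\emph{The three currents.} Let $\Omega$ be given by Lemma~\ref{l:Omega} for $D^\star$ and $F$. By (b) and (c), after multiplying $\Omega$ by a constant independent of $S$, we have
\[
S*\beta_0+\Omega_s\ge0\qquad\text{and}\qquad S*\beta_1+\Omega_{s+1}\ge0\qquad\text{on }D^\star.
\]
Define, on $D^\star$, the horizontal currents
\[
W:=S*(-uP)+W_0,\qquad R:=S*K+(a+1)\,\Omega_{s+1},\qquad E:=S*(e^{-u}P).
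\]
By (a), $W$ and $E$ are positive. By (c), $R$ is closed. It is also positive, as
\begin{equation}\label{e:R}
R=S*P+S*\beta_1+(a+1)\,\Omega_{s+1}\ \ge\ S*P+a\,\Omega_{s+1}.
\end{equation}
The mass bounds in (iii) follow from (a) and (b). By (c) and \eqref{e:W0},
\[
-\ddc W=S+S*\beta_0+\Omega_s\ge S,
\]
which is (i). Finally, $\xi\le e^\xi$ with $\xi=-u-t$ gives $-u\le t+e^{-t}e^{-u}$. So (a), \eqref{e:W0}, and \eqref{e:R} yield, for $t\ge1$,
\[
W\le t\,(S*P)+e^{-t}E+a\,\Omega_{s+1}\le tR+e^{-t}E.\qedhere
\]
\end{proof}

\section{Dynamical degrees of horizontal-like maps}\label{s:degrees}

\begin{definition}
Let $f$ be a holomorphic map with finite fibers from a non-empty open subset of $D$ to $D$. It is \emph{horizontal-like} if its graph $\Gamma$ is closed in $D\times D$ and there are compact sets $A\subset M$ and $B\subset N$ such that the domain of $f$ lies in $A\times N$ and its image lies in $M\times B$. It is \emph{H\'enon-like} if moreover $p<k$ and $f$ is injective.
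\end{definition}

For $p=k$, horizontal-like maps are exactly the polynomial-like maps, with $V=M$. The inverse of a H\'enon-like map is H\'enon-like once the two factors are exchanged. From now on $f$ is H\'enon-like or polynomial-like, and $A$ and $B$ are taken as small as possible. For compact sets $A'\subset M$ and $B'\subset N$,
\begin{equation}\label{e:proper}
(M\times B')\cap f^{-1}(A'\times N)\quad\text{is compact,}
\end{equation}
since it is the first projection of $\Gamma\cap\big((A\times B')\times(A'\times B)\big)$. Consequently, if $\Phi$ is a smooth vertical form on $D$, then $f^*\Phi$ extends by zero to a smooth form on $D$ supported in $A\times N$. This operation can be iterated and commutes with $d$ and $\ddc$.

Call $D'$ \emph{admissible} if $A\subset M'\Subset M$ and $B\subset N'\Subset N$. For $n\ge1$, the $n$-th iterate of $f$, viewed as a map on $D'$, has domain
\[
D'_n:=(M\times N')\cap f^{-n}(M'\times N)\ \subset\ A\times N'.
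\]
If $x\in D'_n$, then $f^j(x)\in A\times B$ for $0<j<n$, and so $f^j(x)\in D'_1$ for $0\le j<n$. By \eqref{e:proper}, $D'_1$ is relatively compact in the domain of $f$. Hence $f^*\omega\le L\omega$ on $D'_1$ for some constant $L\ge1$, and
\begin{equation}\label{e:L}
(f^n)^*\omega^s\le L^s\,(f^{n-1})^*\omega^s\le\dots\le L^{sn}\,\omega^s\qquad\text{on }D'_n.
\end{equation}
For a positive current $T$ of bi-dimension $(s,s)$ on $D'$, the mass of $(f^n)_*(T)$ on $M'\times N$ is
\[
m_n(T,D'):=\int_{D'_n}T\wedge(f^n)^*\omega^s.
\]

\begin{definition}
For $0\le s\le p$ and $D'$ admissible, put
\[
\lam^+_{s,n}(D'):=m_n(\omega^{k-s},D'),\qquad
d^+_{s,n}(D'):=\sup\big\{m_n(S,D') : S\in\Hc_s(D'),\ \|S\|=1\big\}.
\]
The \emph{dynamical degrees of type I and II} are
\[
\lam_s^+:=\limsup_{n\to\infty}\lam^+_{s,n}(D')^{1/n}
\qquad\text{and}\qquad
d_s^+:=\limsup_{n\to\infty}d^+_{s,n}(D')^{1/n}.
\]
If $f$ is H\'enon-like and $0\le s\le k-p$, then $\lam_s^-$ and $d_s^-$ are the corresponding degrees of $f^{-1}$.
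\end{definition}

The next two lemmas are known, see \cite{BDR,DNS,DS06,DS10}. We prove them to keep the paper self-contained.

\begin{lemma}\label{l:indep}
The degrees $\lam_s^+$ and $d_s^+$ are the same for all admissible domains.
\end{lemma}

\begin{proof}
Let $D'$ and $D^\star$ be any two admissible domains. The set $X:=(M\times N')\cap f^{-1}(M^\star\times N)$ lies in $D'$, is relatively compact in the domain of $f$, and is mapped into $M^\star\times B$. For a positive current $T$ on $D'$ of bi-dimension $(s,s)$ and finite mass, $\tilde T:=f_*(T|_X)$ is therefore a horizontal positive current on $D^\star$ with $\|\tilde T\|\lesssim\|T\|$. Since $D'_{n+2}\subset X$ and $f(D'_{n+2})\subset D^\star_n$, \eqref{e:L} gives
\[
m_{n+2}(T,D')\le L^s\,m_n(\tilde T,D^\star).
\]
If $T\in\Hc_s(D')$, then $f\colon X\to D^\star$ is proper on the support of $T$ by \eqref{e:proper}, so $\tilde T$ is closed. Thus $d^+_{s,n+2}(D')\lesssim d^+_{s,n}(D^\star)$. If $f$ is H\'enon-like and $T=\omega^{k-s}$, then $\tilde T\lesssim\omega^{k-s}$, as $f^{-1}$ has bounded derivatives on $f(X)$. Thus $\lam^+_{s,n+2}(D')\lesssim\lam^+_{s,n}(D^\star)$. If $f$ is polynomial-like, then $D'_{n+1}\subset D^\star_n$, and \eqref{e:L} directly gives $\lam^+_{s,n+1}(D')\lesssim\lam^+_{s,n}(D^\star)$. We conclude by exchanging $D'$ and $D^\star$.
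\end{proof}

\begin{lemma}\label{l:ends}
We have $d_0^+=1$, and $\lam_p^+=d_p^+$ is a positive integer $d$. If $f$ is polynomial-like, then $d=d_t$. If $f$ is H\'enon-like, then $\lam^-_{k-p}=d^-_{k-p}=d$.
\end{lemma}

\begin{proof}
Consider the smooth closed vertical $2p$-forms on $D$ modulo the differentials of smooth vertical forms. As $N$ is convex, Poincar\'e's homotopy in the variable $w$ identifies this space with $H_c^{2p}(M)\simeq\R$. The class of a form is its integral over $M\times\{w\}$, for any $w\in N$. Let $\mu$ be a smooth probability measure with compact support in $M'$, pulled back to $D$ as a $(p,p)$-form. Then $f^*$ acts on this line as multiplication by $d:=\int_{M\times\{w\}}f^*\mu$. By \eqref{e:proper}, the first component of $f(\cdot,w)$ is a proper holomorphic map from an open subset of $M$ to $M$, and $d$ is its degree. Choosing $w$ for which this subset is non-empty shows that $d$ is a positive integer. It equals $d_t$ when $p=k$.

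Since $\omega^{k-p}\gtrsim v$ and $\omega^p\gtrsim\mu$, we have
\[
\lam^+_{p,n}(D')\gtrsim\int_{M\times N'}v\wedge(f^n)^*\mu=d^n\vol(N').
\]
Hence $d\le\lam_p^+$. If $N'\Subset N^\star\Subset N$, Lemma~\ref{l:Omega} bounds $\omega^{k-p}$ on $D'$ by an element of $\Hc_p(M'\times N^\star)$. Hence $\lam_p^+\le d_p^+$, by Lemma~\ref{l:indep}. With the factors exchanged, Lemma~\ref{l:Omega} also gives a smooth, closed, strongly positive, vertical form $\Theta$ on $D$ with $\Theta\ge\omega^p$ on $M'\times N$. The form $f^*\big((f^{n-1})^*\Theta-d^{n-1}\Theta\big)$ is the differential of a form supported in $A\times N$. So, for $S\in\Hc_p(D')$,
\[
m_n(S,D')\le\langle S,(f^n)^*\Theta\rangle=d^{n-1}\langle S,f^*\Theta\rangle\lesssim d^n\|S\|.
\]
Hence $d_p^+\le d$, and the three numbers coincide.

For a probability measure $S$ we have $m_n(S,D')\le1$, with equality for a Dirac mass at a point of $D'_n$. This set is non-empty because $\lam^+_{p,n}(D')>0$. Thus $d_0^+=1$. Finally, if $f$ is H\'enon-like, a change of variables gives
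\[
\int_{D'_n}\omega^{k-p}\wedge(f^n)^*\omega^p=\int_{f^n(D'_n)}\omega^p\wedge(f^{-n})^*\omega^{k-p},
\]
so $\lam^-_{k-p}=\lam_p^+$. The above, applied to $f^{-1}$, gives $d^-_{k-p}=\lam^-_{k-p}$.
\end{proof}

\section{Monotonicity of dynamical degrees of type I}\label{s:I}

In the last two sections we fix $0\le s<p$ and admissible domains $D'$ and $D^\star$ with $M^\star\Subset M'$ and $N'\Subset N^\star$. We take $L$ such that \eqref{e:L} holds for both.

\begin{proposition}\label{p:I}
We have $\lam_s^+\le\lam_{s+1}^+$.
\end{proposition}

The following integration by parts serves for both types of degrees.

\begin{lemma}\label{l:Stokes}
Let $T$ be a positive current of bi-dimension $(s,s)$ and finite mass on $D'$. Let $W$ be a horizontal positive current on $D^\star$ such that $T\le-\ddc W$ on $D^\star$. Then
\[
m_{n+1}(T,D')\lesssim m_n(W,D^\star)\qquad\text{for }n\ge1.
\]
\end{lemma}

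\begin{proof}
Fix a smooth function $\chi(z)\ge0$ with compact support in $M^\star$ and equal to $1$ on $A$. The form $\Phi:=(f^n)^*(\chi\omega^s)$ is smooth, strongly positive, and supported in $A\times N$. Its support thus meets that of $W$ in a compact subset of $D^\star$. We have $D'_{n+1}\subset D^\star$ and $\chi\circ f^n=1$ on $D'_{n+1}$. Using \eqref{e:L}, we get
\[
L^{-s}\,m_{n+1}(T,D')\le\int_{D^\star}T\wedge\Phi\le\langle-\ddc W,\Phi\rangle
=\big\langle W,(f^n)^*(-\ddc\chi\wedge\omega^s)\big\rangle.
\]
The last test form vanishes on $D^\star\setminus D^\star_n$, and $-\ddc\chi\lesssim\omega$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:I}]
Take $\Omega$ from Lemma~\ref{l:Omega} for $D^\star$ and $F=\overline{N'}$. By \eqref{e:W0}, Lemma~\ref{l:Stokes} applies to $T=\omega^{k-s}|_{D'}$ and $W=W_0$. As $W_0\lesssim\omega^{k-s-1}$, it gives $\lam^+_{s,n+1}(D')\lesssim\lam^+_{s+1,n}(D^\star)$. We conclude with Lemma~\ref{l:indep}.
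\end{proof}

\section{Monotonicity of dynamical degrees of type II}\label{s:II}

\begin{proposition}\label{p:II}
For all $n\ge1$ and $t\ge1$, we have
\begin{equation}\label{e:main}
d^+_{s,n+1}(D')\lesssim t\,d^+_{s+1,n}(D^\star)+e^{-t}L^{kn}.
\end{equation}
In particular, $d_s^+\le d_{s+1}^+$.
\end{proposition}

\begin{proof}
Let $S\in\Hc_s(D')$ have mass $1$, and let $W,R,E$ be given by Theorem~\ref{t:potential}. By Lemma~\ref{l:Stokes} and properties (i) and (ii),
\[
m_{n+1}(S,D')\lesssim m_n(W,D^\star)\le t\,m_n(R,D^\star)+e^{-t}\,m_n(E,D^\star).
\]
By (iii), $R$ is an element of $\Hc_{s+1}(D^\star)$ of bounded mass, so $m_n(R,D^\star)\lesssim d^+_{s+1,n}(D^\star)$. By (iii) and \eqref{e:L}, $m_n(E,D^\star)\lesssim L^{kn}$. This proves \eqref{e:main}.

Now take $t=n^2$. The $n$-th root of $e^{-n^2}L^{kn}$ tends to $0$, and that of $n^2$ tends to $1$. With Lemma~\ref{l:indep}, we obtain $d_s^+\le d_{s+1}^+$.
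\end{proof}

\begin{proof}[Proof of Theorems \ref{t:henon} and \ref{t:PL}]
Propositions~\ref{p:I} and~\ref{p:II} give the inequalities for $\lam_s^+$ and $d_s^+$. In the H\'enon-like case, applying them to $f^{-1}$ gives those for $\lam_s^-$ and $d_s^-$. All the equalities are in Lemma~\ref{l:ends}.
\end{proof}

\begin{remark}
The choice $t=(1+k\log L)\,n$ in \eqref{e:main} gives $d^+_{s,n+1}(D')\lesssim n\,d^+_{s+1,n}(D^\star)+e^{-n}$. The loss is thus linear in $n$, as in \cite[Proposition 5.5]{BDR}. Note also that the proof of $d_s^+\le d_{s+1}^+$ does not use the injectivity of $f$, so this inequality holds for every horizontal-like map.
\end{remark}

\end{document}
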